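\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[claim]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A one-dimensional proof of the strong coupling asymptotics for an interaction supported by an open arc in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Exner and Kondej on the Schr\"odinger operator $H_{\alpha,\Gamma}$ with a strongly attractive singular interaction on an arc $\Gamma\subset\R^3$ of length $L$ and curvature $\gamma$. The argument takes place on the interval $(0,L)$. Its main point is that the Birman--Schwinger operator of a straight segment is an integral of resolvents of Robin Laplacians. For any $C^3$ arc we obtain $\lambda_j(H_{\alpha,\Gamma})=\xi_\alpha+\lambda_j(S)+\Oo(\e^{2\pi\alpha})$ as $\alpha\to-\infty$, where $\xi_\alpha=-4\e^{2(-2\pi\alpha+\psi(1))}$ and $S=-\frac{\D^2}{\D s^2}-\frac14\gamma^2$ with Dirichlet conditions. We also show that the number of bound states is $\frac L\pi\sqrt{-\xi_\alpha}+\Oo(1)$. Both remainders are smaller than in the original theorem.
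\end{abstract}

\section{Introduction}

A particle which is attracted to a thin structure, but can tunnel out of it, is often modelled by a Schr\"odinger operator with an interaction concentrated on a null set. Point supports are the subject of \cite{AGHH}. For curves in $\R^3$ the interaction is too singular to be added to the Laplacian as a quadratic form, and the operator is constructed by extension theory \cite{BT,Po01,EK02,EK08}.

As the attraction grows, the low-lying spectrum comes to be governed by an operator on the support, with a potential produced by the curvature. This was proved by Exner and Yoshitomi \cite{EY} for planar loops and by Exner and Kondej \cite{EK04} for loops in $\R^3$, in both cases by Dirichlet--Neumann bracketing in a thin tube. For a curve with ends this method still gives the asymptotic number of bound states \cite{EK04}. It does not determine the individual eigenvalues, because the two bounds carry different conditions at the endpoints.

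Exner and Pankrashkin \cite{EP} showed that the Dirichlet condition is the correct one for planar arcs. Exner and Kondej \cite{EK16} then did the same for arcs in $\R^3$, and we know of no other proof of their result. They start from the bracketing estimates of \cite{EK04}, establish the decay of eigenfunctions, and cut these off in a shrinking tube around a prolonged curve. They then straighten the tube and compare with a point interaction in a disc.

Our aim is to prove the theorem of \cite{EK16} without any of these steps. We work only with the Birman--Schwinger operator in $L^2(0,L)$ and use two elementary facts: the free Green function is a superposition of the exponentials $\e^{-\tau|x|}$, and on an interval $\e^{-\tau|s-t|}/2\tau$ is the resolvent kernel of a Laplacian with Robin parameter $\tau$. Strong coupling makes all the relevant $\tau$ large, which explains the Dirichlet condition. The curvature potential comes from the difference between the lengths of an arc and its chord.

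Several ingredients are borrowed. The splitting of the Birman--Schwinger operator into a straight part and a bending part, and the Schur bound for the latter, come from \cite{EK02,EK08}. A smoothing property like our Lemma~\ref{le-B}(b) also appears in \cite{EK08}. Behrndt, Frank, K\"uhn, Lotoreichik and Rohleder \cite{BFKLR} used the eigenvalues of the Birman--Schwinger operator of a loop to count bound states up to a constant factor. Lemma~\ref{le-A}(a) is a logarithmic version of the comparison between restricted and spectral fractional Laplacians; see \cite{CS,MN} for the Dirichlet side, \cite{Na} for the Neumann side, and \cite{KW} for more general nonlocal operators. Proving such inequalities by integrating resolvents follows Frank and Geisinger, as described in \cite[Sec.~2.3]{Fr}.

Section~\ref{s: prelim} contains the preliminaries, and Section~\ref{s: main} states the theorem and outlines the argument. The proof occupies Sections~\ref{s: BS} and \ref{s: ev}.

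\section{Preliminaries}\label{s: prelim}

We put $I=(0,L)$ and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(I)$. Eigenvalues $\lambda_j(\cdot)$ are numbered in ascending order, and are always counted with multiplicity. The positive constants $c,C$ depend on $\Gamma$ only, and $C$ may change from line to line.

\subsection{Geometry of the interaction support}

Let $\Gamma:[0,L]\to\R^3$ be an injective $C^3$ map with $|\Gamma'|=1$, and let $\gamma=|\Gamma''|$ be its curvature. Throughout the paper we abbreviate
$$
r=|s-t|\,,\qquad \rho=|\Gamma(s)-\Gamma(t)|\,,\qquad s,t\in[0,L]\,.
$$

\begin{lemma}\label{le-chord}
Uniformly in $s\ne t$ we have
\begin{equation}\label{eq-chord}
cr\le\rho\le r\,,\qquad r-\rho=\tfrac1{24}\gamma(s)^2r^3+\Oo(r^4)\,,\qquad \partial_s(r-\rho)=\Oo(r^2)\,.
\end{equation}
\end{lemma}

\begin{proof}
The ratio $\rho/r\le1$ extends to a continuous positive function on $[0,L]^2$, which gives the first claim. Since $|\Gamma'|=1$,
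$$
(r+\rho)(r-\rho)=\frac12\int_s^t\!\!\int_s^t|\Gamma'(x)-\Gamma'(y)|^2\,\D x\,\D y\,.
$$
Here $\Gamma'(x)-\Gamma'(y)=(x-y)(\Gamma''(s)+\Oo(r))$. Hence the right-hand side equals $\frac1{12}\gamma(s)^2r^4+\Oo(r^5)$, and its $s$-derivative is $\Oo(r^3)$. It follows first that $r-\rho=\Oo(r^3)$. The second claim is then obtained by dividing by $r+\rho=2r+\Oo(r^3)$, and the third by the product rule, because $|\partial_s(r+\rho)|\le2$.
\end{proof}

\subsection{Laplacians on the interval}

For $0\le\beta<\infty$ let $P_\beta$ be the operator $-\D^2/\D s^2$ in $L^2(I)$ with the conditions $u'(0)=\beta u(0)$ and $u'(L)=-\beta u(L)$. Its form is
$$
\|u'\|^2+\beta\big(|u(0)|^2+|u(L)|^2\big)\,,\qquad u\in W^{1,2}(I)\,.
$$
Thus $P_0$ is the Neumann Laplacian. We denote the Dirichlet Laplacian by $P_\infty$. The family $P_\beta$ increases with $\beta\in[0,\infty]$ in the form sense, so its resolvents at negative points decrease. We shall use two Green functions, both verified by inspection:
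\begin{align}
(P_\tau+\tau^2)^{-1}(s,t)&=\frac{\e^{-\tau r}}{2\tau}\,, && \tau>0\,,\label{eq-green1}\\
P_{1/\varepsilon}^{-1}(s,t)&=\frac{(s+\varepsilon)(L-t+\varepsilon)}{L+2\varepsilon}\,, && s\le t\,,\quad\varepsilon\ge0\,.\label{eq-green2}
\end{align}
The $\varepsilon$-derivative of \eqref{eq-green2} has the form $a+b-2ab$ with $a,b\in[0,1]$, so it lies in $[0,1]$. Consequently,
\begin{equation}\label{eq-RD}
\|P_\kappa^{-1}-P_\infty^{-1}\|\le L/\kappa\,,\qquad\kappa>0\,.
\end{equation}

\subsection{The Hamiltonian and the Birman--Schwinger principle}

The operator $H_{\alpha,\Gamma}$, $\alpha\in\R$, acts as $-\Delta$ away from the curve. At a small normal distance $d$ from $\Gamma(s)$, the functions in its domain behave as $-\Xi(s)\ln d+\Omega(s)$, with the boundary condition $2\pi\alpha\,\Xi=\Omega$. We recall its construction from \cite[Secs.~3 and 4]{EK08}. That paper requires a $C^1$ curve with $\rho\ge r(1-Cr^\mu)$ for some $\mu>1$, which Lemma~\ref{le-chord} provides.

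For $\kappa>0$ and $u\in W^{1,2}(I)$ the potential
$$
(G_\kappa u)(x)=\int_I\frac{\e^{-\kappa|x-\Gamma(t)|}}{4\pi|x-\Gamma(t)|}\,u(t)\,\D t
$$
has the boundary values $\Xi=u/2\pi$ and $\Omega=Q_\kappa u$, where
\begin{equation}\label{eq-Q}
4\pi(Q_\kappa u)(s)=\int_I\frac{u(t)-u(s)}{r}\,\D t+u(s)\ln\big(4s(L-s)\big)+\int_I\Big(\frac{\e^{-\kappa\rho}}{\rho}-\frac1r\Big)u(t)\,\D t\,,
\end{equation}
see \cite[Lemma~3.1]{EK08}. This operator is essentially self-adjoint on $W^{1,2}(I)$, cf.~also Remark~\ref{re-esa}, and we use the same symbol for its closure. The self-adjoint realization of the boundary condition is given by Krein's formula
$$
(H_{\alpha,\Gamma}+\kappa^2)^{-1}=(-\Delta+\kappa^2)^{-1}+G_\kappa(\alpha-Q_\kappa)^{-1}G_\kappa^*\,,\qquad\alpha\notin\sigma(Q_\kappa)\,.
$$
It satisfies
\begin{equation}\label{eq-BS}
\sigma_{\mathrm{ess}}(H_{\alpha,\Gamma})=[0,\infty)\,,\qquad
\dim\ker(H_{\alpha,\Gamma}+\kappa^2)=\dim\ker(Q_\kappa-\alpha)\quad\text{for }\kappa>0\,,
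\end{equation}
see \cite{BT,Po04} and \cite[Sec.~4]{EK08}. The relations \eqref{eq-BS} are among the preliminaries of \cite{EK16} as well. Together with \eqref{eq-Q}, they are all that we take from the literature on $H_{\alpha,\Gamma}$.

Finally, with $\psi$ the digamma function, we put
$$
\zeta_\alpha=2\,\e^{-2\pi\alpha+\psi(1)}\,,\qquad\xi_\alpha=-\zeta_\alpha^2\,.
$$
The number $\xi_\alpha$ is the eigenvalue of the two-dimensional point interaction \cite[Chap.~I.5]{AGHH}.

\section{Main result and the proof scheme}\label{s: main}

Let $S=-\frac{\D^2}{\D s^2}-\frac14\gamma^2$ with the domain $D(S)=W^{1,2}_0(I)\cap W^{2,2}(I)$.

\begin{theorem}\label{th-main}
Let $\Gamma:[0,L]\to\R^3$ be an injective $C^3$ curve parametrized by arc length, and let $\alpha\to-\infty$.

\noindent (i) The number of discrete eigenvalues satisfies
$$
\sharp\sigma_{\mathrm d}(H_{\alpha,\Gamma})=\frac L\pi\,\zeta_\alpha+\Oo(1)=\frac L\pi\,\zeta_\alpha\big(1+\Oo(\e^{2\pi\alpha})\big)\,.
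$$
(ii) For every fixed $j$,
$$
\lambda_j(H_{\alpha,\Gamma})=\xi_\alpha+\lambda_j(S)+\Oo(\e^{2\pi\alpha})\,.
$$
\end{theorem}

\begin{remark}
This contains \cite[Thm.~3.1]{EK16}. There the arc is assumed to be $C^4$, to have regular ends and to possess a global Frenet frame, and both remainders $\Oo(\e^{2\pi\alpha})$ are replaced by $\Oo(\e^{\pi\alpha})$.
\end{remark}

\subsection{The proof scheme}

We shall write
\begin{equation}\label{eq-split}
4\pi(\alpha-Q_\kappa)=M_\kappa-\ln\zeta_\alpha^2\,,\qquad M_\kappa:=\ln\kappa^2+A_\kappa-B_\kappa\,,
\end{equation}
where $A_\kappa$ depends only on the length of the curve and $B_\kappa$ accounts for its bending. By \eqref{eq-BS}, the bound states correspond to the values of $\kappa$ at which an eigenvalue of $M_\kappa$ equals $\ln\zeta_\alpha^2$. The argument has three steps.

\smallskip
\noindent$\bullet$ A Taylor expansion of the kernel shows that $\kappa^2B_\kappa$ behaves like $\frac14\gamma^2$ for large $\kappa$.

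\smallskip
\noindent$\bullet$ By \eqref{eq-green1}, the operator $A_\kappa$ lies between $\ln(1+P_\kappa/\kappa^2)$ and $\ln(1+P_\infty/\kappa^2)$. In particular, $\kappa^2A_\kappa$ behaves like $P_\infty$.

\smallskip
\noindent$\bullet$ The minimax principle then gives (i), and the convergence $\kappa^2(A_\kappa-B_\kappa)\to S$ gives (ii).

\section{The Birman--Schwinger operator}\label{s: BS}

\subsection{The splitting}

Put $g(x)=\e^{-\kappa x}/x=\int_\kappa^\infty\e^{-\tau x}\,\D\tau$. Let $B_\kappa$ be the integral operator in $L^2(I)$ with the symmetric kernel
$$
b(s,t)=g(\rho)-g(r)\,,
$$
and for $u\in W^{1,2}(I)$ let
\begin{equation}\label{eq-A}
(A_\kappa u)(s)=\int_\kappa^\infty\Big(\frac2\tau\,u(s)-\int_I\e^{-\tau r}u(t)\,\D t\Big)\D\tau\,.
\end{equation}

\begin{lemma}\label{le-split}
The integral \eqref{eq-A} converges absolutely in $L^1(I)$, and \eqref{eq-split} holds on $W^{1,2}(I)$.
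\end{lemma}

\begin{proof}
The bracket in \eqref{eq-A} equals
$$
\int_I\e^{-\tau r}\big(u(s)-u(t)\big)\,\D t+\frac{\e^{-\tau s}+\e^{-\tau(L-s)}}{\tau}\,u(s)\,.
$$
Its $L^1(I)$ norm is $\Oo(\tau^{-3/2})$, because $u$ is bounded and $\frac12$-H\"older. We integrate over $\tau$ using the classical formula for the exponential integral,
$$
\int_\kappa^\infty\e^{-\tau x}\,\frac{\D\tau}\tau=\psi(1)-\ln(\kappa x)+\int_0^x\Big(\frac1y-g(y)\Big)\D y\,,
$$
at $x=s$ and $x=L-s$. The result is
$$
(A_\kappa u)(s)=\int_I\frac{u(s)-u(t)}r\,\D t+\int_I\Big(\frac1r-g(r)\Big)u(t)\,\D t+\Big(2\psi(1)-\ln\big(\kappa^2s(L-s)\big)\Big)u(s)\,.
$$
Adding \eqref{eq-Q} we get $A_\kappa+4\pi Q_\kappa=B_\kappa+\ln4+2\psi(1)-\ln\kappa^2$. This is \eqref{eq-split}, since $\ln4+2\psi(1)=\ln\zeta_\alpha^2+4\pi\alpha$.
\end{proof}

\subsection{Estimates for the bending part}

\begin{lemma}\label{le-B}
For all $\kappa>0$ we have

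\noindent (a) $\|B_\kappa\|\le C\kappa^{-2}$;

\noindent (b) $B_\kappa u\in W^{1,2}(I)$ and $\|(B_\kappa u)'\|\le C\|u\|$ for $u\in L^2(I)$;

\noindent (c) $\|\kappa^2B_\kappa u-\frac14\gamma^2u\|\le C\kappa^{-1}\|u''\|$ for $u\in D(S)$.
\end{lemma}

\begin{proof}
Put $E=\e^{-c\kappa r/2}$ with $c$ from \eqref{eq-chord}. On the interval $[\rho,r]\subset[cr,r]$ we have $|g'|\le Cr^{-2}E$ and $|g''|\le Cr^{-3}E$. We combine these bounds with Lemma~\ref{le-chord}.

First, $|b|\le CrE$, and the Schur test gives (a). Next, for $s\ne t$,
$$
|\partial_sb|=\big|g'(\rho)\,\partial_s(\rho-r)+\big(g'(\rho)-g'(r)\big)\,\partial_sr\big|\le C\,.
$$
As $b$ tends to zero at the diagonal, it is Lipschitz in $s$ with constant $C$, which gives (b).

Finally, Taylor's formula at the point $r$ yields
$$
b(s,t)=\tfrac1{24}\gamma(s)^2\,k(t-s)+\Oo(r^2E)\,,\qquad k(x):=|x|(1+\kappa|x|)\,\e^{-\kappa|x|}\,,
$$
where $\int_\R k(x)\,\D x=6\kappa^{-2}$ and $\int_\R|x|k(x)\,\D x=16\kappa^{-3}$. Extend $u\in D(S)$ by zero to $\R$. Since $u$ vanishes at both endpoints, the extension is Lipschitz, and both its Lipschitz constant and its supremum are at most $C\|u''\|$. Therefore, uniformly in $s\in I$,
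\begin{align*}
(B_\kappa u)(s)&=\frac{\gamma(s)^2}{24}\int_\R k(x)\,u(s+x)\,\D x+\Oo(\kappa^{-3}\|u''\|)\\
&=\frac{\gamma(s)^2}{4\kappa^2}\,u(s)+\Oo(\kappa^{-3}\|u''\|)\,.\qedhere
\end{align*}
\end{proof}

Since $B_\kappa$ is bounded, $A_\kappa$ and $M_\kappa$ are essentially self-adjoint on $W^{1,2}(I)$ together with $Q_\kappa$. From now on the symbols denote the closures, for which \eqref{eq-split} remains valid.

\subsection{Estimates for the straight part}

\begin{lemma}\label{le-A}
Let $\kappa>0$.

\noindent (a) We have
\begin{align*}
(A_\kappa u,u)&\ge\big(\ln(1+P_\beta/\kappa^2)u,u\big) &&\text{for } u\in W^{1,2}(I)\,,\ \ 0\le\beta\le\kappa\,,\\
(A_\kappa u,u)&\le\big(\ln(1+P_\infty/\kappa^2)u,u\big) &&\text{for } u\in W^{1,2}_0(I)\,.
\end{align*}
(b) The operator $A_\kappa$ is positive and boundedly invertible, and
$$
\|(\kappa^2A_\kappa)^{-1}-P_\infty^{-1}\|\le L\kappa^{-1}+\kappa^{-2}\,.
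$$
\end{lemma}

\begin{proof}
By \eqref{eq-A} and \eqref{eq-green1},
\begin{equation}\label{eq-Aform}
(A_\kappa u,u)=\int_\kappa^\infty\Big(\big(\tau^{-2}-(P_\tau+\tau^2)^{-1}\big)u,u\Big)\,2\tau\,\D\tau\,.
\end{equation}
For $\tau\ge\kappa$ we have $P_\beta\le P_\tau\le P_\infty$. Replacing $P_\tau$ by $P_\beta$ therefore decreases the integrand, and replacing it by $P_\infty$ increases it. Claim (a) now follows from the spectral theorem and the identity
$$
\int_\kappa^\infty\big(\tau^{-2}-(x+\tau^2)^{-1}\big)\,2\tau\,\D\tau=\ln(1+x/\kappa^2)\,,\qquad x\ge0\,.
$$
Taking $\beta=\kappa$ and using $\frac y{1+y}\le\ln(1+y)\le y$, we obtain the form inequalities
$$
(P_\kappa^{-1}+\kappa^{-2})^{-1}\le\kappa^2A_\kappa\le P_\infty\,.
$$
The first one extends from the core $W^{1,2}(I)$ because its left-hand side is bounded. Inversion reverses the order, so $P_\infty^{-1}\le(\kappa^2A_\kappa)^{-1}\le P_\kappa^{-1}+\kappa^{-2}$. Together with \eqref{eq-RD} this proves (b).
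\end{proof}

\begin{remark}\label{re-esa}
Formula \eqref{eq-Aform} also gives a direct check of the essential self-adjointness quoted in Section~\ref{s: prelim}. By the method of images, the kernel of $2\tau\big((P_0+\tau^2)^{-1}-(P_\tau+\tau^2)^{-1}\big)$ is positive and, for $\tau\ge\kappa$, at most $C_\kappa(\e^{-\tau(s+t)}+\e^{-\tau(2L-s-t)})$. Hence $A_\kappa-\ln(1+P_0/\kappa^2)$ has a kernel dominated by $C_\kappa\big((s+t)^{-1}+(2L-s-t)^{-1}\big)$, and is bounded by Hilbert's inequality. The space $W^{1,2}(I)$ is a core for $\ln(1+P_0/\kappa^2)$, since it lies in the domain and contains all the eigenfunctions. In particular, \eqref{eq-Q} leaves no freedom to choose a condition at the endpoints.
\end{remark}

\section{Eigenvalues of $M_\kappa$}\label{s: ev}

\subsection{Dependence on $\kappa$}

By Lemma~\ref{le-A}(a) we have $M_\kappa\ge\ln(\kappa^2+P_0)-\|B_\kappa\|$ on the core $W^{1,2}(I)$. The minimax principle thus shows that $M_\kappa$ has purely discrete spectrum. We write $\mu_j(\kappa)=\lambda_j(M_\kappa)$.

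\begin{lemma}\label{le-branch}
Each $\mu_j$ is continuous and strictly increasing on $(0,\infty)$. The inequality $\sharp\sigma_{\mathrm d}(H_{\alpha,\Gamma})\ge j$ holds if and only if $\mu_j(\kappa)<\ln\zeta_\alpha^2$ for some $\kappa>0$. In that case $\lambda_j(H_{\alpha,\Gamma})=-\kappa_j^2$, where $\kappa_j$ is the unique solution of $\mu_j(\kappa)=\ln\zeta_\alpha^2$.
\end{lemma}

\begin{proof}
For $\kappa<\kappa'$, relations \eqref{eq-split} and \eqref{eq-Q} show that $M_{\kappa'}-M_\kappa$ has the kernel $\int_\kappa^{\kappa'}\e^{-\tau\rho}\,\D\tau$. Its norm is at most $L(\kappa'-\kappa)$, so $\mu_j$ is continuous. Its form is strictly positive on every $u\ne0$, because $\e^{-\tau|x|}$ has a strictly positive Fourier transform in $\R^3$ and the measure $u\delta_\Gamma$ is nonzero. Testing $M_\kappa$ on the span of the first $j$ eigenfunctions of $M_{\kappa'}$ we get $\mu_j(\kappa)<\mu_j(\kappa')$.

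Moreover, $\mu_j(\kappa)\ge\ln\kappa^2-C\kappa^{-2}\to\infty$ as $\kappa\to\infty$. Hence $\kappa_j$ exists exactly under the stated condition, and $\kappa_1\ge\kappa_2\ge\dots$ By \eqref{eq-BS} and \eqref{eq-split}, the multiplicity of $-\kappa^2$ as an eigenvalue of $H_{\alpha,\Gamma}$ is the number of indices $j$ with $\kappa_j=\kappa$.
\end{proof}

\subsection{The number of bound states}

Here we prove Theorem~\ref{th-main}(i). Let $n\ge1$ and $p_n=\pi n/L$. On the span of the first $n$ eigenfunctions of $P_\infty$, Lemmata~\ref{le-A}(a) and \ref{le-B}(a) give $\mu_n(\kappa)\le\ln(\kappa^2+p_n^2)+C\kappa^{-2}$. In particular,
\begin{equation}\label{eq-up}
\mu_n(\sqrt n)\le\ln p_n^2+C/n\,.
\end{equation}

For the opposite bound, let $\Pi$ be the projection onto the orthogonal complement of the first $n$ eigenfunctions of $P_0$. Then $\|\Pi w\|\le\|w'\|/p_n$ for $w\in W^{1,2}(I)$. If $u=\Pi u\in W^{1,2}(I)$ is normalized, Lemma~\ref{le-B}(b) yields
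$$
|(B_\kappa u,u)|\le\|\Pi B_\kappa u\|\le C/n\,,
$$
while Lemma~\ref{le-A}(a) with $\beta=0$ yields $\ln\kappa^2+(A_\kappa u,u)\ge\ln p_n^2$. Every $(n+1)$-dimensional subspace of the core $W^{1,2}(I)$ contains such a $u$, so
\begin{equation}\label{eq-low}
\mu_{n+1}(\kappa)\ge\ln p_n^2-C/n\qquad\text{for all }\kappa>0\,.
\end{equation}

By Lemma~\ref{le-branch}, \eqref{eq-up} and \eqref{eq-low}, there are at least $n$ bound states if $\zeta_\alpha>p_n\e^{C/2n}$, and at most $n$ if $\zeta_\alpha\le p_n\e^{-C/2n}$. Both thresholds equal $\frac\pi L(n+\Oo(1))$, which proves (i). \qed

\subsection{The individual eigenvalues}

It remains to prove Theorem~\ref{th-main}(ii). Put $S_\kappa=\kappa^2(A_\kappa-B_\kappa)$. By Lemma~\ref{le-B}(a) we can fix $m$ so that the uniformly bounded operators
$$
W_\kappa=m-\kappa^2B_\kappa\,,\qquad W=m-\tfrac14\gamma^2
$$
are all $\ge1$. Then $S_\kappa+m=\kappa^2A_\kappa+W_\kappa\ge1$ and $S+m=P_\infty+W\ge1$.

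\begin{lemma}\label{le-res}
For $\kappa\ge1$ we have $\|(S_\kappa+m)^{-1}-(S+m)^{-1}\|\le C/\kappa$.
\end{lemma}

\begin{proof}
Given $f$ with $\|f\|=1$, put
$$
u=(S+m)^{-1}f\,,\qquad v=(\kappa^2A_\kappa)^{-1}P_\infty u\,.
$$
Then $\|u''\|=\|P_\infty u\|=\|f-Wu\|\le C$. Lemma~\ref{le-A}(b) gives $\|v-u\|\le C/\kappa$, and Lemma~\ref{le-B}(c) gives $\|(W_\kappa-W)u\|\le C/\kappa$. Hence
$$
(S_\kappa+m)v=P_\infty u+W_\kappa v=f+(W_\kappa-W)u+W_\kappa(v-u)
$$
differs from $f$ by at most $C/\kappa$ in norm. Thus $(S_\kappa+m)^{-1}f$ lies within $C/\kappa$ of $v$, and therefore within $C/\kappa$ of $u$.
\end{proof}

Fix $j$. The minimax principle, applied to the two compact resolvents in Lemma~\ref{le-res}, gives $\lambda_j(S_\kappa)=\lambda_j(S)+\Oo(\kappa^{-1})$. Since $M_\kappa=\ln\kappa^2+\kappa^{-2}S_\kappa$, it follows that
$$
\e^{\mu_j(\kappa)}=\kappa^2\exp\big(\kappa^{-2}\lambda_j(S_\kappa)\big)=\kappa^2+\lambda_j(S)+\Oo(\kappa^{-1})\qquad\text{as }\kappa\to\infty\,.
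$$
By Lemma~\ref{le-branch}, the root $\kappa_j$ exists for all large $-\alpha$, and it tends to infinity with $\zeta_\alpha$ because $\mu_j$ is increasing. Substituting $\kappa=\kappa_j$ we get
$$
\zeta_\alpha^2=\kappa_j^2+\lambda_j(S)+\Oo(\kappa_j^{-1})\,.
$$
In particular $\kappa_j/\zeta_\alpha\to1$, and so
$$
\lambda_j(H_{\alpha,\Gamma})=-\kappa_j^2=\xi_\alpha+\lambda_j(S)+\Oo(\zeta_\alpha^{-1})\,.
$$
Since $\zeta_\alpha^{-1}=\Oo(\e^{2\pi\alpha})$, the proof of Theorem~\ref{th-main} is complete. \qed

\end{document}
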